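# Correlated Jamming and Secrecy Capacity in the Presence of an Untrusted Byzantine Relay

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Gaussian two-hop network whose only relay may both eavesdrop and forge. When every node has power $P$, He and Yener achieved $\frac14\log_2(\frac12+P)-\frac12$ bits per channel use with exponentially small error, leakage and forgery probability. The best later rate that we know of, due to Ren et al., is $\frac14$ bit larger and assumes weak secrecy and an honest relay. At high power it is optimal among encoders that ignore their received signals. We give a scheme that strictly exceeds this rate at every power, provided that the source can hear the relay. It keeps the three exponential guarantees, and its secrecy holds for every message distribution and every relay strategy. The destination uses the relay's broadcast to correlate its jamming negatively with the source signal. We also prove an upper bound for all codes, and the scheme attains it as the relay power grows. In that limit the secrecy capacity is
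$$\max_{0\le\rho\le1}\ \frac14\log_2\frac{\bigl(1+P(1-\rho^2)\bigr)^2}{1+2P(1-\rho)}$$
for every $P$, whether the relay is honest or Byzantine.

## I. INTRODUCTION

The secrecy studied by Shannon [1] and Wyner [2] places no limit on the adversary's computing power. It remains possible even when every signal must pass through the adversary. If the destination jams an untrusted relay while the source transmits [3], [4], it can later remove its own signal from whatever the relay forwards.

He and Yener [5] allowed this relay to alter the message as well. They combined nested lattice codes, privacy amplification and algebraic manipulation detection (AMD) codes. Their main result [5, Theorem 6] makes the error probability, the leakage and the probability of an undetected attack exponentially small at all rates below $\frac14\log_2(\frac12+P)-\frac12$.

Later work treated honest relays. Reference [6] obtained perfect and strong secrecy for bidirectional relaying, and [7] considered several users. Ren, Goseling, Weber and Gastpar [8] reached $\frac14\log_2(\frac12+P)-\frac14$ under weak secrecy. As $P\to\infty$ their rate meets the upper bound of [4]. That bound, however, assumes that neither encoder uses its received signals. For general encoders, reference [9] left a gap of up to half a bit per use of the channel into the relay, even when the relay power is unlimited.

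This work shows that the bound of [4] can be exceeded, even against a Byzantine relay, and closes the gap for unlimited relay power. At high power all these rates have the form $\frac14\log(cP)+o(1)$. The table compares them, with $P_r$ the relay power and $h$ the gain from the relay to the source.

| Result | Relay and secrecy | $c$ |
|---|---|---|
| [5], $P_r=P$ | Byzantine, strong | $1/4$ |
| [8], $P_r=P$ | honest, weak | $1/2$ |
| Upper bound without feedback [4] | honest, weak | $1/2$ |
| This work, $P_r=P$, $h^2\ge1$ | Byzantine, strong | $0.51$ |
| This work, $P_r/P\to\infty$, $h\ne0$ | Byzantine, strong | $16/27$ |
| This work, upper bound for all codes | honest, weak | $16/27$ |

Three steps lead to these results:

1) We make the two inputs negatively correlated, so that they partly cancel at the relay. As in the feedback schemes of Schalkwijk and Kailath [10] and Ozarow [11], each node sends a normalized estimation error. Here the destination also decodes one layer of the source signal per block, and the layer is sized to hold the correlation constant.
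2) Feedback gives a dishonest relay influence over the jamming. We bound the leakage, for every relay strategy, on an event that the destination can verify. A hidden hash seed protects the one frame in which verification may fail.
3) We show that Gaussian inputs maximize the relevant dependence balance expression, by a one-dimensional transport argument.

Several other works are related. Dependence balance is due to Hekstra and Willems [12], and the telescoping step of our converse is a case of a lemma of Gohari and Kramer [13, Lemma 1]. References [13], [14] prove Gaussian optimality for dependence balance bounds on reliable communication. Hayashi and Chen [15] obtain a gain from adaptation on binary two-way wiretap channels by exchanging keys. Our gain does not come from a key: the only key we use has arbitrarily small rate.

Section II states the problem and Section III recalls known tools. Sections IV and V build two component codes. Section VI combines them and proves the main result. Section VII gives the upper bound and compares rates, and Section VIII concludes.

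## II. SYSTEM MODEL AND PROBLEM FORMULATION

We use the network of [5]. Node 1 sends a message $W$ to node 2 over the channels
$$Y_r=X_1+X_2+Z_r,\qquad Y_2=X_r+Z_R,\qquad Y_1=hX_r+Z_R', \tag{1}$$
with independent standard Gaussian noises. There are $n$ *uplink* uses, in which nodes 1 and 2 transmit, and $n$ *downlink* uses, in which the relay transmits. They are interleaved according to a fixed schedule. Nodes 1 and 2 each have energy $nP$, and an honest relay has energy $nP_r$. The setting of [5] is $P_r=P$.

Each node has private randomness and may use the signals it has received. No key is shared in advance. The relay's *view* is $V=(M_r,Y_r^n)$, where $M_r$ is its randomness. A dishonest relay may use any causal strategy. Node 2 finally outputs a message or rejects.

*Definition 1:* A rate $R$ is *achievable* if, for all large $n$, there are codes with at least $e^{2nR}$ messages for which the following quantities are $e^{-\Omega(n)}$, uniformly in the choices mentioned:

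1) For an honest relay and any message $w$, the probability that node 2 does not output $w$.
2) For any $w$ and any relay strategy, which may depend on $w$, the probability that node 2 outputs a different message.
3) For any distribution of $W$ and any relay strategy that is not given $W$, the leakage $I(W;V)$.

The supremum of the achievable rates is $C_s$. □

Quantity 2) is the one bounded in the proof of [5, Theorem 6].

From here on rates are in nats. Distance between laws is total variation, and $\mathsf h$ is differential entropy. Put $C(x)=\frac12\ln(1+x)$ and $\eta=\min\{1,h^2\}$. Our results use the functions
$$R_{\rm lat}(p)=\tfrac12\ln\frac{1+2p}{4}, \tag{2}$$
$$R_{\rm ad}(p,\rho,D)=\ln\Bigl(1+\frac{p(1-\rho^2)}{1+D}\Bigr)-C\bigl(2p(1-\rho)\bigr), \tag{3}$$
$$R_{\rm fw}(p,\rho,D)=C\Bigl(\frac{1+p(1-\rho^2)}{D}\Bigr), \tag{4}$$
$$\Psi(P)=\max_{0\le\rho\le1}R_{\rm ad}(P,\rho,0). \tag{5}$$
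The rate of [8] is $\frac12R_{\rm lat}(P)$.

*Remark 1:* In our scheme the relay sends only digital indices, using ordinary channel codes with exponentially small maximal error. It can reach node 2 at any rate below $C(P_r)$, and both nodes at any rate below $C(\eta P_r)$. When analyzing attacks, we let the relay choose the decoded indices outright. This covers every real attack, because the relay can simulate the downlink noise and the channel decoders. □

## III. KNOWN DETECTION AND HASHING SCHEMES

Let $\mathbb F$ be a finite field whose characteristic does not divide $d+2$. For $x\in\mathbb F$ and $s\in\mathbb F^d$, the AMD code uses
$$f(x,s)=x^{d+2}+\sum_{i=1}^ds_ix^i. \tag{6}$$

*Theorem 1* [16, Theorem 2]: Fix $s,\Delta_s,\Delta_x,\Delta$ with $(\Delta_s,\Delta_x)\ne0$. Then $f(x+\Delta_x,s+\Delta_s)=f(x,s)+\Delta$ for at most $d+1$ values of $x$.

Once a key is available, we use one-time tags of the Wegman–Carter type [17]. The tag of $\tau\in\mathbb F^c$ under a fresh uniform key $(x,y)$ is
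$$y+\sum_{i=1}^c\tau_ix^i. \tag{7}$$
It is uniform, and independent of $x$ and of everything that preceded it. Counting roots shows that an attempt to authenticate a different string succeeds with probability at most $c/|\mathbb F|$. The same bound holds if no tag was issued.

We also use privacy amplification [18] in its standard form for memoryless sources, which follows from the leftover hash lemma and a Chernoff bound.

*Theorem 2:* Let $(a^N,b^N)$ be i.i.d. copies of a finite-valued pair $(a,b)$ with $a\in\mathcal{GF}(q)$. Let $\mathbf M$ be an independent uniform $\ell\times N$ matrix over $\mathcal{GF}(q)$, where $\ell\ln q\le N(H(a|b)-\varepsilon)$ for a fixed $\varepsilon>0$. Then, up to distance $e^{-\Omega(N)}$, $\mathbf Ma^N$ is uniform and independent of $(\mathbf M,b^N)$.

## IV. LATTICE CODING SCHEME

The first component attains the rate of [8] with exponential secrecy and a linear decoder. The idea of pairing a linear decoder with an AMD code is from [5].

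*Lemma 1:* Let $0<r<R_{\rm lat}(p)$ and let $q$ be a sufficiently large prime. For all large $N$ and all $\ell\le Nr/\ln q$, there exist:

- a stochastic encoder mapping $w\in\mathcal{GF}(q)^\ell$ to $X_1^N$;
- an independent jamming signal $X_2^N$ with a label $w'\in\mathcal{GF}(q)^\ell$ known to node 2;
- a function $\phi$ and a law $\mu$.

Both signals have energy at most $Np$, and the average over $w$ of
$$\Pr\bigl(\phi(Y_r^N)\ne w+w'\mid w\bigr)+d_{TV}\bigl(P_{Y_r^N|w},\mu\bigr) \tag{8}$$
is $e^{-\Omega(N)}$.

*Proof:* See Appendix A. ∎

The honest relay forwards $\phi(Y_r^N)$, which takes $\ell\ln q$ nats, and node 2 subtracts $w'$. If the relay delivers $\phi(Y_r^N)+\Delta$, node 2 obtains $w+\Delta$ outside the error event in (8). An attack is therefore an additive shift known to the relay. Discarding the worse half of the messages makes (8) exponentially small for each remaining message.

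## V. USING CORRELATED JAMMING TO PROVIDE STRONG SECRECY

### A. A Scalar Gaussian Recursion

Fix $p>0$, $0<\rho<1$, $D>0$ and an integer $B\ge2$. Put $\nu=1+D$ and
$$(p_1,\rho_1)=\Bigl(\frac{\nu}{1-\rho},0\Bigr),\qquad (p_b,\rho_b)=(p,\rho)\ \text{ for }b\ge2,\qquad v_b=p_b(1-\rho_b^2).$$

Let $S,J,N_b,Z_b\sim\mathcal N(0,1)$ and $Q_b\sim\mathcal N(0,D)$ be independent, for $1\le b\le B$. Node 1 holds $S$ and node 2 holds $J$. The variable $Q_b$ models the relay's quantization error.

Let $O_b=S+\sigma_bN_b$, where $\sigma_B=0$ and $\sigma_1,\dots,\sigma_{B-1}>0$ are chosen below. The *layer* $U_b$ is $O_b-E[O_b|O^{b-1}]$, normalized to unit variance. Thus $U_1,\dots,U_B$ are i.i.d. standard Gaussian, and $S$ is a linear function of them. Writing $\mathcal F_b=(U^b,\hat Y^b)$, define
$$X_{1,b}=g_{1,b}\bigl(S-E[S|\mathcal F_{b-1}]\bigr),\qquad X_{2,b}=g_{2,b}\bigl(J-E[J|\mathcal F_{b-1}]\bigr), \tag{9}$$
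$$Y_b=X_{1,b}+X_{2,b}+Z_b,\qquad \hat Y_b=Y_b+Q_b. \tag{10}$$
The constants $g_{i,b}>0$ give each input variance $p_b$. In this section and Appendix B, $Y_b$ always denotes the relay's observation in step $b$.

*Lemma 2:* The $\sigma_b$ can be chosen so that $X_{1,b}$ and $X_{2,b}$ have correlation $-\rho_b$ for every $b$. With $\Gamma=\prod_b(1+v_b/\nu)$ and $R_b=I(U_b;J,\mathcal F_{b-1},\hat Y_b)$, we then have
$$1+\sum_bg_{2,b}^2\ge\Gamma, \tag{11}$$
$$\sum_bR_b=\tfrac12\ln\Gamma, \tag{12}$$
$$I(Y_b;\hat Y_b)-I(X_{i,b};\hat Y_b)=C\bigl((1+v_b)/D\bigr),\qquad i=1,2. \tag{13}$$

*Proof:* Suppose the inverse covariance matrix of $(S,J)$ given $\mathcal F_{b-1}$ is
$$\begin{pmatrix}\alpha&\rho_b\sqrt{\alpha\gamma}\\ \rho_b\sqrt{\alpha\gamma}&\gamma\end{pmatrix}.$$
This holds for $b=1$ with $\alpha=\gamma=1$. The inputs then have correlation $-\rho_b$, and $g_{1,b}^2=v_b\alpha$, $g_{2,b}^2=v_b\gamma$.

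Observing $\hat Y_b$ adds $g_{i,b}g_{j,b}/\nu$ to entry $(i,j)$. Both diagonal entries are multiplied by $1+v_b/\nu$, and the normalized off-diagonal entry becomes $(\nu\rho_b+v_b)/(\nu+v_b)$. This exceeds $\rho$: it is $1/(2-\rho)$ for $b=1$, and a proper average of $\rho$ and $1$ otherwise.

For $b<B$, observing $U_b$ is equivalent to observing $O_b$, and adds $\sigma_b^{-2}$ to the first diagonal entry only. Choose $\sigma_b$ to return the normalized off-diagonal entry to $\rho$. This completes the induction.

The final value of the second diagonal entry is both $\Gamma$ and $1+\sum_bg_{2,b}^2/\nu$, which gives (11).

For (12), expand $\mathsf h(U^B,\hat Y^B|J)$ in two orders. Taking all layers first gives $\sum_b[\mathsf h(U_b)+\frac12\ln(2\pi e\nu)]$. Taking the order $\hat Y_1,U_1,\hat Y_2,U_2,\dots$ and using $\mathrm{Var}(X_{1,b}|J,\mathcal F_{b-1})=v_b$ gives
$$\sum_b\bigl[\tfrac12\ln(2\pi e(\nu+v_b))+\mathsf h(U_b)-R_b\bigr].$$
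Equating the two proves (12).

Finally, $\mathrm{Var}(\hat Y_b|X_{i,b})=\nu+v_b$ and $\mathrm{Var}(\hat Y_b|Y_b)=D$, which gives (13). ∎

### B. Strongly Secure Frame Code

A *frame* has $N=mB$ uplink uses, divided into $B$ blocks of length $m$. The relay broadcasts after each block. The linear maps above now act coordinatewise on vectors in $\mathbb R^m$. Fix $\delta>0$ and let $\bar s=\frac1B\sum_b2p_b(1-\rho_b)$.

*1) Inputs:* Layer $b$ has a codebook of $2^{k_b}$ vectors, where $k_b=\lfloor m[R_b-\delta]^+/\ln2\rfloor$. A string $T$ of $k=\sum_bk_b$ bits selects $U_1,\dots,U_B$, and hence $S$. Node 2 draws a fresh $J\sim\mathcal N(0,I_m)$.

*2) Forwarding:* The relay chooses $\hat Y_b$ from a quantization codebook and broadcasts its bin index, as in Wyner–Ziv coding [19]. Node $i$ estimates $\hat Y_b$ by a deterministic function of the bin index and $X_{i,b}$. Node 2 then decodes $U_b$. The codebooks and decoders are specified in Appendix B.

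*3) Encoding:* Each node evaluates (9) with its own estimates. If the next block would take its energy in the frame above $m\sum_bp_b+N\delta$, the node sends zeros for the rest of the frame.

*4) Records:* The record $\tau_1$ consists of $T$ and node 1's estimates of the quantization indices. The record $\tau_2$ consists of node 2's estimates of the same quantities. Each has $O(N)$ bits. The frame is *good* if
$$\tau_1=\tau_2,\qquad\text{node 2 never hit its energy cap},\qquad\|X_1^N+X_2^N\|^2\le N(\bar s+\delta). \tag{14}$$
Since $\tau_1$ determines $X_1^N$, node 2 can check the last two conditions once the first is established.

*5) Hashing:* Let $w$ be a message of $k-k'$ bits, and let $\omega$ consist of $k'$ fresh uniform bits. Node 1 sets
$$T=\theta_1\cdot(w\|\omega)+\theta_0\quad\text{in }\mathcal{GF}(2^k), \tag{15}$$
where the *seed* $\theta=(\theta_0,\theta_1)$ is uniform subject to $\theta_1\ne0$. Invertible hashing of this kind, and the reuse of a seed over many frames, follow [20].

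Define the *outcome* of a frame to be $(Y^B,\text{good},\theta)$ if it is good, and $(Y^B,\text{bad})$ otherwise.

*Lemma 3:* Suppose $0<\varepsilon<R_{\rm ad}(p,\rho,D)$. There are $B$ and $\delta$ such that, for all large $m$, some frame code has the following properties.

(a) Each of nodes 1 and 2 uses energy at most $N(p+\varepsilon)$. The bin indices total at most $N(R_{\rm fw}+\varepsilon)$ nats, and $(k-k')\ln2\ge N(R_{\rm ad}-\varepsilon)$.

(b) With an honest relay and uniform $T$, the frame is good with probability $1-e^{-\Omega(N)}$.

(c) Fix any $w$ and any relay strategy that is independent of $\theta$. Replacing (15) by a uniform $T$ independent of $\theta$ changes the law of the outcome by $e^{-\Omega(N)}$, uniformly in $w$ and the strategy.

*Proof:* See Appendix B. ∎

### C. Comparison with Independent Jamming

At $\rho=D=0$, expression (3) equals $C(p)-C(p/(1+p))$, the rate of independent Gaussian jamming with a perfect downlink [4]. Correlation reduces the first term of (3) to second order in $\rho$, but reduces the subtracted term to first order. Some correlation therefore always helps when $D$ is small. Its price is the forwarding rate $R_{\rm fw}$. The lattice code leaves part of the downlink unused, so we combine the two codes.

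## VI. BYZANTINE DETECTION

Split the message as $w=(w_0,w_1,\dots,w_L)$, where $L$ is a large constant. The part $w_0$ is carried by a lattice block, and each other part by one frame. Let $q$ be a prime large enough for both uses of Lemma 1 below. Let $\mathbb F$ be an extension of $\mathcal{GF}(q)$ with $\ln|\mathbb F|=n/L^2+O(1)$.

Node 1 draws a uniform key $K\in\mathbb F^d$, padded so that $q\nmid d+2$. It contains $L+1$ keys for (7), acknowledgment values $z_1,\dots,z_L\in\mathbb F$, and a segment with at least $2^{2k}|\mathbb F|$ possible values. This segment is mapped as evenly as possible onto the seeds, so $\theta$ is within $1/|\mathbb F|$ of uniform.

Tags and acknowledgments are sent by ordinary decode-and-forward. There are four stages:

1) Node 1 sends $w_0$ with the code of Lemma 1, restricted to the better half of its messages.
2) Node 1 draws uniform $x,y\in\mathbb F$ and sends $(K,x,y)$ with the full code of Lemma 1, at power $4$ and rate $1/3<R_{\rm lat}(4)$. It then sends the tag $y+f(x,K)$. Node 2 checks this tag against its decoded values.
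3) Node 1 sends the tag (7) of $w_0$, and node 2 checks it.
4) For $j=1,\dots,L$, the nodes run a frame carrying $w_j$, always with the seed $\theta$. Node 1 then sends the tag of $\tau_1$. Node 2 checks it against $\tau_2$, and uses $\tau_2$ to check the other two conditions in (14). If all checks pass, it sends $z_j$. Node 1 continues only if it receives $z_j$.

After any failed check, node 2 rejects and stays silent. If no check fails, it inverts (15) for each frame and outputs the message. This protocol gives the **main result**.

*Theorem 3:* Let $p'>3/2$, $p>0$, $0<\rho<1$ and $D>0$, with $R_{\rm ad}(p,\rho,D)>0$. Suppose $h\ne0$, and let $\lambda',\lambda\ge0$ satisfy
$$\lambda'+\lambda\le1,\qquad\lambda'p'+\lambda p\le P,\qquad\frac{\lambda'R_{\rm lat}(p')}{C(P_r)}+\frac{\lambda R_{\rm fw}(p,\rho,D)}{C(\eta P_r)}\le1. \tag{16}$$
Then
$$C_s\ge\tfrac12\bigl[\lambda'R_{\rm lat}(p')+\lambda R_{\rm ad}(p,\rho,D)\bigr]. \tag{17}$$
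With the terms in $\lambda$ omitted, the statement also holds for $h=0$.

*Proof:* Omit Stages 1 and 3 if $\lambda'=0$. Omit Stage 4 if $\lambda=0$, in which case node 1 never listens.

*Resources.* Fix a small $\zeta>0$. Up to rounding, give Stage 1 a block of length $(1-\zeta)\lambda'n$ at power $p'$ and rate $R_{\rm lat}(p')-\varepsilon$. Give each frame length $N=(1-\zeta)\lambda n/L$. Take $\varepsilon$ small. By (16), Remark 1 and Lemma 3(a), these transmissions use at most a fraction $1-\zeta/2$ of each time and energy budget.

The key has $O(N)+O(L\ln|\mathbb F|)=O(n/L)$ nats, and the tags and acknowledgments together also have $O(n/L)$ nats. Their time and energy costs are thus $O(n/L)$, with constants independent of $L$. Fix $L$ large enough for them to fit. The rate tends to (17) as $\zeta,\varepsilon\to0$. All block lengths, and $\ln|\mathbb F|$, are now linear in $n$.

*An idealized protocol.* Fix $w$ and a relay strategy, and give the relay all transmitted tags and acknowledgments without noise. We make three changes. Each alters the joint law of the relay's view and node 2's output by $e^{-\Omega(n)}$.

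First, by Lemma 1, replace the relay's observations in the two lattice blocks by samples from fixed laws, independent of $(w,K,x,y)$. Node 2 receives the true values plus shifts determined by the relay's view.

Second, consider Stage 2. Because $y$ masks the tag, $(K,x)$ is uniform and independent of the relay's view, and hence of all the shifts. By Theorem 1, a nonzero shift of $(K,x)$ passes with probability at most $(d+1)/|\mathbb F|$. We may therefore let node 2 pass Stage 2 exactly when $(K,x)$ is unshifted and the shifts of $y$ and of the tag agree. This event is determined by the relay's view, so $K$ remains uniform and independent of it. We also take $\theta$ exactly uniform.

Third, each key for (7) is used once, and $z_j$ is independent of the view until node 2 sends it. A first forged tag or guessed acknowledgment thus occurs with probability $e^{-\Omega(n)}$. We may therefore impose these rules:

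- An active node 2 passes Stage 3 exactly when $w_0$ and its tag are unaltered.
- Node 2 accepts a frame exactly when both nodes took part, the frame is good, and the tag is unaltered.
- Node 1 continues exactly when node 2 accepted and the acknowledgment is unaltered.

In this idealized protocol, the tags and acknowledgments that the relay sees are fresh uniform symbols.

*Detection and reliability.* If node 2 accepts everything in the idealized protocol, it has the correct $w_0$, $\theta$ and strings $T$, so it outputs $w$. The strategy was arbitrary for the fixed $w$, so condition 2) of Definition 1 holds. In each frame $T$ is marginally uniform because of $\theta_0$. Lemmas 1 and 3(b) and a union bound then give condition 1).

*Secrecy.* Let the strategy be independent of $w$. Let $\mathcal H_j$ be the idealized protocol in which the first $j$ frames use fresh uniform strings $T$ in place of (15). We compare $\mathcal H_{j-1}$ with $\mathcal H_j$.

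The histories before frame $j$ have the same law and are independent of $\theta$. Condition on such a history. If node 1 has stopped, the two experiments coincide. If only node 2 has stopped, node 1 stops after this frame, and $T$ is uniform in both experiments. The views then have the same law.

Otherwise, the rest of the relay's view is generated from the outcome of frame $j$ by the same random map in both experiments. Indeed, after a good frame the outcome contains $\theta$, and after a bad frame $\theta$ is never used again. By Lemma 3(c), the two views are within distance $e^{-\Omega(n)}$.

The view in $\mathcal H_L$ does not depend on $w$. Hence all the laws $P_{V|W=w}$ are within some $\epsilon_n=e^{-\Omega(n)}$ of one law. For any distribution of $W$, we get $d_{TV}(P_{WV},P_WP_V)\le2\epsilon_n$. Coupling conditionally on $V$ gives a copy $W'$ of $W$ that is independent of $V$ and has $\Pr(W'\ne W)\le2\epsilon_n$. By Fano's inequality,
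$$I(W;V)=H(W'|V)-H(W|V)\le H(W'|W)\le H_{\rm bin}(2\epsilon_n)+O(n\epsilon_n)=e^{-\Omega(n)},$$
where $H_{\rm bin}$ is the binary entropy. This is condition 3). ∎

## VII. UPPER BOUND AND SECRECY CAPACITY

### A. Upper Bound

*Lemma 4:* For $P>0$,
$$\Psi(P)=\max_{0\le s<\sqrt P}\bigl[\operatorname{arsinh}s+\ln(1-s^2/P)\bigr], \tag{18}$$
and $\Psi$ is concave and nondecreasing. Let $X_1,X_2$ have any joint law with $EX_1^2+EX_2^2\le2P$. Let $Y=X_1+X_2+Z$, where $Z\sim\mathcal N(0,1)$ is independent of $(X_1,X_2)$. Then
$$\mathsf h(Y|X_1)+\mathsf h(Y|X_2)-\mathsf h(Y)-\mathsf h(Z)\le\Psi(P). \tag{19}$$

*Proof:* See Appendix C. ∎

*Theorem 4:* For every $h$,
$$C_s\le\tfrac12\min\{\Psi(P),C(P_r)\}.$$
The bound holds even if the relay is honest, $W$ is uniform, the energy constraints hold only in expectation, and we require only vanishing error and $I(W;V)=o(n)$.

*Proof:* Let $A_1$ consist of $W$, node 1's randomness and all its downlink noise. Let $A_2$ consist of node 2's randomness and all its downlink noise. Put $V_i=(M_r,Y_r^i)$. The $i$th input of node $j$ is a function of $(A_j,V_{i-1})$, and node 2's output is a function of $(A_2,V_n)$. By secrecy and Fano's inequality,
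$$H(W)\le I(A_1;A_2|V_n)+o(n).$$

We have $I(A_1;A_2|V_0)=0$. By the chain rule,
$$\begin{aligned}
&I(A_1;A_2|V_i)-I(A_1;A_2|V_{i-1})\\
&\quad=I(A_1;Y_{r,i}|A_2,V_{i-1})-I(A_1;Y_{r,i}|V_{i-1})\\
&\quad=\mathsf h(Y_{r,i}|A_1,V_{i-1})+\mathsf h(Y_{r,i}|A_2,V_{i-1})-\mathsf h(Y_{r,i}|V_{i-1})-\mathsf h(Z_{r,i}).
\end{aligned}$$
Replacing $A_j$ by $X_{j,i}$ can only increase the last line. Applying (19) conditionally on $V_{i-1}$ bounds it by
$$E\,\Psi\bigl(\tfrac12E[X_{1,i}^2+X_{2,i}^2\mid V_{i-1}]\bigr).$$
Summing over $i$ and using concavity and monotonicity gives $H(W)\le n\Psi(P)+o(n)$.

Also, with $M_2$ denoting node 2's randomness,
$$H(W)-o(n)\le I(W;Y_2^n|M_2)\le\sum_i[\mathsf h(Y_{2,i})-\mathsf h(Z_{R,i})]\le nC(P_r).$$
Dividing both bounds by $2n$ completes the proof. ∎

### B. Comparison of Rates

*Corollary 1:* For $h\ne0$ and all $P,P_r>0$,
$$\tfrac12\Psi(P)-C\Bigl(\frac{1+P}{\eta P_r}\Bigr)\le C_s\le\tfrac12\Psi(P). \tag{20}$$
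In particular, $C_s\to\frac12\Psi(P)$ as $P_r\to\infty$.

*Proof:* The upper bound is Theorem 4. For the lower bound, we may assume that it is positive. The maximizer $\rho$ in (5) lies in $(0,1)$, since the objective is positive and increasing at $0$ and vanishes at $1$. Use Theorem 3 with this $\rho$, $\lambda=1$, $p=P$ and $D=(1+P)/(\eta P_r)$. Then $R_{\rm fw}\le C(\eta P_r)$ and $R_{\rm ad}\ge\Psi(P)-\ln(1+D)$. ∎

As $P\to\infty$, $e^{2\Psi(P)}/P$ tends to $\max_\rho\frac12(1-\rho)(1+\rho)^2=16/27$, attained at $\rho=1/3$.

We now return to the setting of [5]. To strengthen the benchmark at low power, we let the scheme of [8] transmit in bursts. Put
$$\bar R(P)=\max_{0<t\le1}tR_{\rm lat}(P/t).$$
This is positive and at least $R_{\rm lat}(P)$.

*Corollary 2:* Let $P_r=P$.

(a) $C_s\ge\frac12\bar R(P)$ for every $h$. If $h\ne0$, the inequality is strict for every $P>0$.

(b) For each $h\ne0$ there is $c>\frac12$ such that $C_s\ge\frac14\ln(cP)$ for all large $P$. If $h^2\ge1$, one may take $c=0.51$.

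*Proof:* (a) Let $t$ attain $\bar R(P)$, and put $p=p'=P/t$. Then $tR_{\rm lat}(p)<tC(p)\le C(P)$. So $(\lambda',\lambda)=(t,0)$ satisfies (16), with slack in the last constraint. Moreover,
$$R_{\rm ad}(p,0,0)=\tfrac12\ln\frac{(1+p)^2}{1+2p}>R_{\rm lat}(p),$$
and this persists for small $\rho,D>0$. When $h\ne0$, taking $\lambda>0$ small and $\lambda'=t-\lambda$ preserves (16) and strictly increases (17).

(b) Take $p=p'=P$, $\rho=1/3$, $D=0.015$ and $\lambda'=1-\lambda$. Up to $o(1)$,
$$2R_{\rm lat}=\ln P-\ln2,\qquad 2R_{\rm fw}=\ln P+\ln\frac{8}{9D},\qquad 2R_{\rm ad}=\ln P+\ln\frac{16}{27(1+D)^2}.$$
Thus (16) holds for large $P$ whenever
$$\lambda\ln\frac{8}{9D\eta}<(1-\lambda)\ln2, \tag{21}$$
which is true for small $\lambda>0$. The rate (17) is $\frac14\ln(c_\lambda P)+o(1)$, where
$$c_\lambda=\frac12\Bigl(\frac{32}{27(1+D)^2}\Bigr)^{\lambda}>\frac12.$$
For $\eta=1$ and $\lambda=0.145$, the two sides of (21) are $0.5918\ldots$ and $0.5926\ldots$, and $c_\lambda=0.5102\ldots$. ∎

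*Remark 2:* With $P_r=P$ large and $h^2\ge1$, the gain is about $0.257$ bit per channel use over [5] and $0.007$ bit over [8]. The rate is within $0.055$ bit of capacity. When also $P_r/P\to\infty$, the gain over every scheme without feedback is $\frac14\log_2\frac{32}{27}\approx0.061$ bit, and Theorem 4 shows that no larger gain is possible. □

## VIII. CONCLUSION

Jamming that is negatively correlated with the source signal raises the secrecy rate of the Gaussian two-hop network. The gain is compatible with exponentially strong secrecy and detection against an arbitrary relay. A matching upper bound determines the secrecy capacity at every source power in the limit of large relay power.

We have not determined the capacity when $P_r=P$. At high power and for $h^2\ge1$, its constant lies between $0.51$ and $16/27$. When $h=0$, our scheme attains the rate of [8] with the stronger guarantees but gains nothing from correlation. We have also not optimized the exponents.

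## APPENDIX A
## PROOF OF LEMMA 1

We use a common linear syndrome for the two nodes, as in [21], and turn random binning into a channel code, as in [22].

Choose $\tilde p<p$ with $r<R_{\rm lat}(\tilde p)$. Let $t_1,t_2$ be independent Binomial$(\kappa,\frac12)$ variables. Put $t=t_1+t_2$, $X_i=\sqrt{4\tilde p/\kappa}\,(t_i-\kappa/2)$ and $Y=X_1+X_2+Z$.

As $\kappa\to\infty$, a Binomial$(\kappa,\frac12)$ variable has entropy $\frac12\ln(\pi e\kappa/2)+o(1)$. Therefore
$$H(t_1|t)=2H(t_1)-H(t)=\tfrac12\ln(\pi e\kappa/4)+o(1).$$
Linear estimation gives $E\,\mathrm{Var}(t|Y)\le\kappa/(2+4\tilde p)$. An integer variable of variance $v$ has entropy at most $\frac12\ln(2\pi e(v+\frac1{12}))$, so by Jensen's inequality
$$H(t|Y)\le\tfrac12\ln\frac{\pi e\kappa}{1+2\tilde p}+o(1).$$
Hence $H(t_1|t)-H(t|Y)\ge R_{\rm lat}(\tilde p)-o(1)$. Fix $\kappa$ and $a$ with $H(t|Y)<a<H(t_1|t)-r$, and take any prime $q>2\kappa$.

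Take $N$ i.i.d. copies. Let $\mathbf H$ and $\mathbf G$ be independent uniform matrices over $\mathcal{GF}(q)$ with $N$ columns, and with $\lceil Na/\ln q\rceil$ and $\ell$ rows respectively. Put $\mathcal C=(\mathbf H,\mathbf G,\mathbf Ht_1^N,\mathbf Ht_2^N)$. Each of the following holds up to probability or distance $e^{-\Omega(N)}$.

1) The vector $t^N$ can be recovered from $(Y^N,\mathcal C)$. Take $H(t|Y)<a'<a$. At most $e^{Na'}$ vectors have posterior probability at least $e^{-Na'}$ given $Y^N$. A Chernoff bound puts $t^N$ among them. Each other such vector has the known syndrome $\mathbf Ht^N$ with probability at most $e^{-Na}$.

2) $\mathbf Gt_1^N$ is uniform and independent of $(Y^N,\mathcal C)$. By Theorem 2, $(\mathbf Ht_1^N,\mathbf Gt_1^N)$ is nearly uniform and independent of $(t^N,Z^N,\mathbf H,\mathbf G)$. The pair $(Y^N,\mathcal C)$ is a function of this tuple and $\mathbf Ht_1^N$.

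3) Both signals have energy at most $Np$, by a Chernoff bound.

Fix a value of $\mathcal C$ for which the sum of the three conditional defects is $e^{-\Omega(N)}$. Given $\mathcal C$, the vectors $t_1^N$ and $t_2^N$ are independent, and each lies in a coset of the lattice $\{z\in\mathbb Z^N:\mathbf Hz=0\bmod q\}$.

Node 1 samples $t_1^N$ given $\mathcal C$ and $\mathbf Gt_1^N=w$. Node 2 samples $t_2^N$ given $\mathcal C$ and sets $w'=\mathbf Gt_2^N$. A node sends zero if its conditional law is undefined or its signal has too much energy. Let $\phi$ be $\mathbf G$ applied to the estimate of $t^N$, and let $\mu=P_{Y^N|\mathcal C}$.

By 2) and 3), this code with uniform $w$ is within $e^{-\Omega(N)}$ of the conditioned i.i.d. experiment. Now 1) and 2) bound the averages of the two terms in (8). ∎

## APPENDIX B
## PROOF OF LEMMA 3

*Construction and part (b).* Draw all layer codewords independently from $\mathcal N(0,I_m)$. For block $b$, write $I=I(Y_b;\hat Y_b)$ and $I'=I(X_{i,b};\hat Y_b)$ for the scalar quantities. Let $\imath$ denote the information density of $m$ copies of the scalar recursion.

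Draw $\lceil e^{m(I+2\delta)}\rceil$ quantization words independently from the $m$-fold law of $\hat Y_b$. Assign each an independent uniform bin among $\lceil e^{m(I-I'+4\delta)}\rceil$ bins. The relay uses rejection sampling, as in [23]. Given $y$, it selects the first accepted word, where $\hat y$ is accepted with probability
$$e^{\imath(y;\hat y)-m(I+\delta)}\,\mathbf 1\{\imath(y;\hat y)\le m(I+\delta)\}.$$

Node $i$ looks in the announced bin for a unique word with $\imath(X_{i,b};\hat y)\ge m(I'-\delta)$. Node 2 then looks for a unique layer word $u$ with $\imath(u;J,\mathcal F_{b-1},\hat Y_b)\ge m(R_b-\delta/2)$. Any search that fails returns the first index.

It suffices to bound the probability of a first failure. We therefore analyze the run in which the nodes are given the correct earlier words and ignore their energy caps, and we average over the codebooks.

Let $\pi(y)$ be the probability that $\imath(y;y+Q_b)\le m(I+\delta)$. Given $y$, no word is accepted with probability at most $\exp(-\pi(y)e^{m\delta})$. Otherwise the selected word has the law of $y+Q_b$ conditioned on that inequality.

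Each information density is a sum of i.i.d. quadratic polynomials in Gaussian variables, so it obeys a Chernoff bound. In particular $E[1-\pi(Y_b)]=e^{-\Omega(m)}$ under the Gaussian law. By induction on $b$, all the signals are jointly within $e^{-\Omega(m)}$ of $m$ i.i.d. copies of the scalar recursion. Thus, except with exponentially small probability, the correct words pass their tests and all the energy conditions hold.

The signal $X_{i,b}$ is independent of the quantization codebook of block $b$. The expected number of words passing node $i$'s test is therefore at most $2e^{m(I-I'+3\delta)}$. The bins are independent of the words and of the selection, so a wrong passing word shares the announced bin with probability at most $2e^{-m\delta}$.

In this run the unused layer words are independent of all the signals. One of them passes with probability at most $e^{-m\delta/2}$ per block. Adding the downlink errors and fixing codebooks that do at least as well as the average proves (b).

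*Part (a).* Put
$$\Lambda=NC(\bar s+4\delta)-\frac m2\ln\Gamma+\frac{N\delta}2,\qquad k'=\Bigl\lceil\frac{\Lambda+N\delta}{\ln2}\Bigr\rceil.$$
Here $\Lambda>0$, by concavity of $C$ and because $v_b\le2p_b(1-\rho_b)$. By (12),
$$\frac{(k-k')\ln2}{N}\ge\frac{\ln\Gamma}{B}-C(\bar s+4\delta)-\frac{5\delta}2-o(1).$$
The right side tends to $R_{\rm ad}$ as $B\to\infty$ and $\delta\to0$, since the parameters of the first block do not depend on $B$. Likewise the energy cap divided by $N$ tends to $p$, and by (13) the bin rate tends to $R_{\rm fw}$.

*A density bound.* Condition on the relay's randomness, so that the indices it delivers are functions of its past observations. Fix $T=t$.

By induction on the block, node 1's inputs and estimates are functions of $t$ and the relay's past observations. Consider a virtual run, with the same $J$ and noise, in which node 2 uses node 1's layers and estimates and has no energy cap. Whenever the real frame is good, the two runs coincide. In the virtual run, (9) gives
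$$Y_b=\Xi_b+\xi_b(t,Y^{b-1}),\qquad\Xi_b=g_{2,b}J+Z_b, \tag{22}$$
for some measurable functions $\xi_b$.

Whatever the strategy, the map $\Xi^B\mapsto Y^B$ is a triangular shift. It is therefore a bijection that preserves Lebesgue measure. The Gaussian vector $\Xi=\Xi^B$ has a covariance matrix $\Sigma$ with
$$\det\Sigma=\Bigl(1+\sum_bg_{2,b}^2\Bigr)^m\ge\Gamma^m,$$
by (11).

Write $X=X_1^N+X_2^N$ for the real run and $Z=Z^B$. Let $\mathcal E$ be the event that
$$\Xi^{\mathsf T}\Sigma^{-1}\Xi\ge N(1-\delta),\qquad\|Z\|^2\le N(1+\delta),\qquad\langle X,Z\rangle\le N\delta.$$
The first two conditions fail with probability $e^{-\Omega(N)}$, by chi-square tail bounds. Each input is chosen before the corresponding noise, so $E\exp(a\langle X,Z\rangle-a^2\|X\|^2/2)=1$ for every $a$. Taking $a=\delta/(\bar s+\delta)$ gives
$$\Pr\bigl(\text{good},\ \langle X,Z\rangle>N\delta\bigr)\le e^{-N\delta^2/(2\bar s+2\delta)}.$$
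Thus $\Pr(\text{good},\mathcal E^c\mid T=t)=e^{-\Omega(N)}$, uniformly in $t$ and the strategy.

If the frame is good and $\mathcal E$ holds, then $\|Y^B\|^2\le N(1+\bar s+4\delta)$. This ball has volume at most $(2\pi e(1+\bar s+4\delta))^{N/2}$. Let $\mu_0$ be the uniform density on it. On $\mathcal E$, the density of $\Xi$ is at most $(2\pi)^{-N/2}\Gamma^{-m/2}e^{-N(1-\delta)/2}$.

Let $f_t$ be the density of the measure $\Pr(Y^B\in\cdot\,,\ \text{good},\ \mathcal E\mid T=t)$. Combining these bounds with (22) gives, almost everywhere,
$$f_t(y)\le e^{\Lambda}\mu_0(y). \tag{23}$$

*Part (c).* The string $T$ is uniform in both experiments, and the frame depends on $\theta$ only through $T$. The two laws therefore agree on bad outcomes. Good frames outside $\mathcal E$ have exponentially small probability in both.

It remains to compare
$$f^\theta=2^{-k'}\sum_\omega f_{\theta_1(w\|\omega)+\theta_0}\qquad\text{with}\qquad\bar f=2^{-k}\sum_tf_t.$$
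For two different values of $\omega$, the strings (15) form a uniform pair of distinct strings. The summands of $f^\theta(y)$ thus have mean $\bar f(y)$ and nonpositive covariances. By (23),
$$\mathrm{Var}_\theta f^\theta(y)\le2^{-k'}e^\Lambda\mu_0(y)\bar f(y).$$
Two applications of the Cauchy–Schwarz inequality give
$$E_\theta\int|f^\theta-\bar f|\le(2^{-k'}e^\Lambda)^{1/2}\int\sqrt{\mu_0\bar f}\le e^{-N\delta/2}.$$
This proves (c). ∎

## APPENDIX C
## PROOF OF LEMMA 4

*Formula (18).* Given $0\le s<\sqrt P$, put $t=e^{\operatorname{arsinh}s}$ and define $\rho\le1$ by $t^2=1+2P(1-\rho)$. Then $s=P(1-\rho)/t$ and $t^2(1-s^2/P)=1+P(1-\rho^2)$. The objective in (18) therefore equals $R_{\rm ad}(P,\rho,0)$. Every $\rho\in[0,1]$ arises in this way, and a negative $\rho$ gives less than $\rho=0$. This proves (18).

The objective is nondecreasing in $P$. It is jointly concave in $(s,P)$, because $\operatorname{arsinh}$ is concave on $[0,\infty)$ and $s^2/P$ is jointly convex. Since $\Psi\ge0=\Psi(0)$, the function $\Psi$ is nondecreasing and concave on $[0,\infty)$.

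*Transport to a Gaussian.* Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $f_Y$ and $F_Y$ be those of $Y$. The map $\psi=\Phi^{-1}\circ F_Y$ is a smooth increasing bijection of $\mathbb R$. The variable $G=\psi(Y)$ is standard Gaussian, and $f_Y=\varphi(\psi)\psi'$.

We need the known fact that $\psi'\le1$; see, e.g., [24]. To verify it, note that $\mathcal I=\varphi\circ\Phi^{-1}$ is concave, since $\mathcal I''=-1/\mathcal I$. Jensen's inequality gives
$$f_Y(y)=E\,\mathcal I\bigl(\Phi(y-X_1-X_2)\bigr)\le\mathcal I(F_Y(y))=\varphi(\psi(y)).$$
Hence $u=-\ln\psi'(Y)$ is nonnegative. The identity $f_Y=\varphi(\psi)\psi'$ also gives
$$\mathsf h(Y)-\mathsf h(Z)=Eu. \tag{24}$$

We apply Gaussian integration by parts, first in $G$ and then in $Z$:
$$E[GY]=E[(\psi^{-1})'(G)]=Ee^{u},\qquad E[GZ]=E[\psi'(Y)]=Ee^{-u}.$$
The first use is valid because $\psi^{-1}$ is increasing and $E|GY|<\infty$. The second is valid because $\psi$ is Lipschitz.

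Put $s_i=E[GX_i]$ and $s=(s_1+s_2)/2$. Since $X_1+X_2=Y-Z$ and $\sinh$ is convex on $[0,\infty)$,
$$s=E\sinh u\ge\sinh(Eu)\ge0. \tag{25}$$

*The two information terms.* Put $P_i=EX_i^2$, and read $0/0$ as $0$. Estimating $G$ by $(s_i/P_i)X_i$ leaves mean square error $1-s_i^2/P_i$. Therefore
$$I(X_i;Y)=I(X_i;G)\ge-\tfrac12\ln(1-s_i^2/P_i).$$
These mutual informations are finite, being at most $I(X_1,X_2;Y)$. The Cauchy–Schwarz inequality gives $\frac12\sum_is_i^2/P_i\ge s^2/P$. Thus $s<\sqrt P$, and concavity of the logarithm yields
$$I(X_1;Y)+I(X_2;Y)\ge-\ln(1-s^2/P). \tag{26}$$

The left side of (19) equals $\mathsf h(Y)-\mathsf h(Z)-I(X_1;Y)-I(X_2;Y)$. By (24)–(26), it is at most $\operatorname{arsinh}s+\ln(1-s^2/P)\le\Psi(P)$. ∎

## REFERENCES

[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

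[3] E. Tekin and A. Yener, "The general Gaussian multiple access and two-way wire-tap channels: Achievable rates and cooperative jamming," arXiv:cs/0702112.

[4] X. He and A. Yener, "Two-hop secure communication using an untrusted relay," arXiv:0910.2718.

[5] X. He and A. Yener, "Strong secrecy and reliable Byzantine detection in the presence of an untrusted relay," arXiv:1004.1423.

[6] S. Vatedka, N. Kashyap and A. Thangaraj, "Secure compute-and-forward in a bidirectional relay," *IEEE Trans. Inf. Theory*, 2015.

[7] J. Richter, C. Scheunert, S. Engelmann and E. A. Jorswieck, "Weak secrecy in the multi-way untrusted relay channel with compute-and-forward," arXiv:1406.5886.

[8] Z. Ren, J. Goseling, J. H. Weber and M. Gastpar, "Secure transmission on the two-hop relay channel with scaled compute-and-forward," arXiv:1509.04075.

[9] X. He and A. Yener, "The role of feedback in two-way secure communications," arXiv:0911.4432.

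[10] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory*, 1966.

[11] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, 1984.

[12] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, 1989.

[13] A. Gohari and G. Kramer, "Dependence balance and capacity bounds for multiterminal communication and wiretap channels," arXiv:2009.14814.

[14] E. Sula, M. Gastpar and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," arXiv:1811.09525.

[15] M. Hayashi and Y. Chen, "Adaptive coding for two-way wiretap channels with one-sided strong secrecy," arXiv:2609.13832.

[16] R. Cramer, Y. Dodis, S. Fehr, C. Padró and D. Wichs, "Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors," *EUROCRYPT*, 2008.

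[17] M. N. Wegman and J. L. Carter, "New hash functions and their use in authentication and set equality," *J. Comput. Syst. Sci.*, 1981.

[18] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, 1995.

[19] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, 1976.

[20] M. Bellare, S. Tessaro and A. Vardy, "Semantic security for the wiretap channel," *CRYPTO*, 2012.

[21] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[22] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[23] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, 2010.

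[24] D. Bakry and M. Ledoux, "Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator," *Invent. Math.*, 1996.
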